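\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{openquestion}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}

\title{Three Candidates Suffice in Manhattan:\\ Condorcet Winning Sets in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voters and candidates are points in the plane, and each voter prefers nearer candidates. A set of candidates is Condorcet winning if no challenger is preferred to all of its members by a majority. Lassota, Vetta, and von Stengel proved that under the Manhattan norm and the maximum norm some four candidates form such a set. We prove that three candidates suffice, for any number of voters and candidates. We also construct an election with six voters in the Euclidean plane in which every pair of candidates faces a challenger backed by half of the voters. Under the original definition of the Condorcet dimension, in which a tie counts as a defeat, this raises the Euclidean lower bound from two to three.
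\end{abstract}

\section{Introduction}

\textbf{Where should a city with a street grid put its libraries?} Each resident walks to the nearest branch, and the plan is hard to defend if most residents would be closer to one rejected site. \textbf{Which proposals should a legislature shortlist?} If proposals differ on two issues, a majority should not be able to point to an omitted proposal that each of its members likes better than the whole list. Finally, \textbf{how many versions of a product should a firm sell?} If buyers care about two features, the firm would like no rival design to capture most of them. In each case we look for a small set of points in the plane that no single further point can displace.

One point is not enough, since Condorcet's paradox already occurs in two dimensions. Five candidates are enough for arbitrary rankings \cite{SNL}. We ask how many of them the geometry of the plane saves.

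\paragraph{Defining Winning Sets.} A voter \emph{supports} a challenger against a set $S$ of candidates if the voter prefers the challenger to every member of $S$. The set is \emph{winning} if every challenger has the support of at most half of the voters. It is \emph{strictly winning} if every challenger has the support of fewer than half. Both notions appear in the literature under the name ``Condorcet winning set,'' and they agree when the number of voters is odd. The \emph{Condorcet dimension} of Elkind, Lang, and Saffidine \cite{ELS} is the smallest size of a strictly winning set.

\paragraph{Existence.} Lassota, Vetta, and von Stengel \cite{LVS} showed that four candidates suffice in the plane under the $\ell_1$ and $\ell_\infty$ norms, and that two may be needed under every $\ell_p$ norm. This leaves open whether the fourth candidate is ever necessary. Our main result is that it is not.

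\begin{theorem}[See Section~\ref{sec:three}]\label{thm:three}
Every election in the plane under the $\ell_1$ norm or the $\ell_\infty$ norm has a winning set of at most three candidates.
\end{theorem}

The bound of four comes from splitting the plane at the coordinatewise median of the voters and taking the nearest candidate in each quadrant. Each member then defeats the rest of its quadrant unaided. With three seats one quadrant has no member, and the others must hold it off jointly. We keep the nearest candidate overall, and move two other members outward along suitable chains of candidates for as long as they still control their own quadrants. If a move is blocked, the majority that blocks it supplies the voters that we need against the unrepresented quadrant.

\paragraph{Nonexistence.} Our second result concerns the lower bound.

\begin{theorem}[See Section~\ref{sec:pairs}]\label{thm:pairs}
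There is an election in the Euclidean plane, with six voters and fifteen candidates, whose Condorcet dimension is three.
\end{theorem}

The two theorems do not determine an exact value: they concern different norms, and the second relies on ties. They leave the following question.

\begin{openquestion}
Under the $\ell_1$ norm or the $\ell_2$ norm, does every election in the plane have a winning set of two candidates?
\end{openquestion}

\subsection{Related Work}

Condorcet winning sets were introduced by Elkind, Lang, and Saffidine \cite{ELS}, who gave elections of dimension three with no geometric restriction. Charikar et al.\ \cite{CLRVW} proved that six candidates always suffice, and Song, Nguyen, and Lin \cite{SNL} lowered this to five. Karabekyan and Karpov \cite{KK} describe the current state of the general problem, in which the largest dimension is four or five.

The work closest to ours is \cite{LVS}. The division into quadrants at the median and the choice of nearest candidates are due to that paper. We reproduce its bound in Section~\ref{sec:simple}, because we need the form given in Lemma~\ref{lem:same}.

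Planar elections are also studied by de Azevedo and Hennebelle \cite{AH}, who show that in the Euclidean plane a weak $\varepsilon$-net for convex sets yields a winning set. Three points are now known to form a weak $\frac12$-net, so three candidates suffice under the $\ell_2$ norm \cite[Corollary 5.1]{Nets}. That reduction uses the convexity of the region where a challenger finds its supporters. Under the $\ell_1$ norm this region need not be convex, and the Euclidean guarantees can fail (Example~\ref{ex:pinwheel}). Our proofs do not use nets.

\section{Model and Notation}\label{sec:model}

\begin{definition}[Election]
Fix a norm on $\R^2$. An \emph{election} consists of a multiset of $n\ge1$ points, the \emph{voters}, and a finite nonempty set of points, the \emph{candidates}. Voter $x$ \emph{prefers} $b$ to $b'$, written $b\succ_x b'$, if $x$ is strictly closer to $b$ than to $b'$.
\end{definition}

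\begin{definition}[Winning Set]
The \emph{supporters} of a candidate $b$ against a nonempty set $S$ of candidates are the voters $x$ with $b\succ_x s$ for all $s\in S$. We say that $b$ \emph{beats} $S$ if it has more than $n/2$ supporters. The set $S$ is \emph{winning} if no candidate beats it, and \emph{strictly winning} if every candidate has fewer than $n/2$ supporters against it.
\end{definition}

A candidate that beats $S$ also beats every nonempty subset of $S$. The map $(s,t)\mapsto\bigl(\frac{s+t}{2},\frac{s-t}{2}\bigr)$ is an isometry from the $\ell_\infty$ plane to the $\ell_1$ plane, so it is enough to prove Theorem~\ref{thm:three} for $\ell_1$. Until Section~\ref{sec:pairs} we use this norm and denote it by $\|\cdot\|$.

\begin{definition}[Normal Form]
An election is in \emph{normal form} if no voter or candidate lies on a coordinate axis, each axis has exactly $n/2$ voters on each side, the candidates have distinct norms, and no voter is equidistant from two candidates.
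\end{definition}

By Lemma~\ref{lem:normal} in the appendix, we may assume that the election is in normal form. Let $Q_1,Q_2,Q_3,Q_4$ be the quadrants, numbered counterclockwise from the upper right, and let $X_i$ be the set of voters in $Q_i$. Any two adjacent quadrants together hold $n/2$ voters. Hence $|X_1|=|X_3|$, and we call this number $m$.

For a point $p$, we write $p_1$ and $p_2$ for the \emph{absolute values} of its two coordinates, so that $\|p\|=p_1+p_2$. The \emph{tilt} of $p$ is $\tau(p):=p_2-p_1$. The words ``nearer'' and ``nearest'' refer to distance from the origin. For a candidate $b$ and $z\ge0$, put
\[
h_b(z):=\min\bigl(2z-\|b\|,\,-\tau(b)\bigr),\qquad
v_b(z):=\min\bigl(2z-\|b\|,\,\tau(b)\bigr).
\]
Equivalently, $h_b(z)=2\min(z,b_1)-\|b\|$ and $v_b(z)=2\min(z,b_2)-\|b\|$. Voter $x$ ranks candidates by the utility $u_x(b):=\|x\|-\|x-b\|$. Computing one coordinate at a time gives the following.

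\begin{fact}[Utilities]\label{fact:u}
For a voter $x$ and a candidate $b$,
\[
u_x(b)=
\begin{cases}
-\|b\| & \text{in opposite quadrants},\\
v_b(x_2) & \text{if their quadrants are $\{Q_1,Q_2\}$ or $\{Q_3,Q_4\}$},\\
h_b(x_1) & \text{if their quadrants are $\{Q_2,Q_3\}$ or $\{Q_1,Q_4\}$}.
\end{cases}
\]
If they lie in the same quadrant, then
\[
u_x(b)=2\min(x_1,b_1)+v_b(x_2)=2\min(x_2,b_2)+h_b(x_1).
\]
In all cases $u_x(b)\ge-\|b\|$.
\end{fact}

We use Fact~\ref{fact:u} throughout without further mention. We also use the \emph{diagonal reflection} $(s,t)\mapsto(t,s)$. It preserves normal form, maps each of $Q_1$ and $Q_3$ to itself, exchanges $Q_2$ with $Q_4$, and negates every tilt.

\section{Simple Lower and Upper Bounds}\label{sec:simple}

A single candidate can do badly under the $\ell_1$ norm.

\begin{example}[A pinwheel]\label{ex:pinwheel}
Take the candidates $(4,-1)$, $(1,4)$, $(-4,1)$, $(-1,-4)$. Their distances from a voter at $(4,1)$ are $2,6,8,10$. Add the three images of this voter under quarter turns. The four rankings are the cyclic shifts of one order, so every candidate loses to another by three votes to one. In the Euclidean plane, by contrast, a candidate closest to a centerpoint of the voters never loses more than two thirds of the vote.
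\end{example}

The basic tool for upper bounds compares two candidates in one quadrant.

\begin{lemma}[cf.\ \cite{LVS}]\label{lem:same}
Let $b,b'$ be candidates in the same quadrant with $\|b\|\le\|b'\|$, and suppose that $b'\succ_x b$.
\begin{enumerate}
\item If $\tau(b')\le\tau(b)$, then $x$ is on the same side of the vertical axis as $b$, and $x_1>b_1$.
\item If $\tau(b')\ge\tau(b)$, then $x$ is on the same side of the horizontal axis as $b$, and $x_2>b_2$.
\end{enumerate}
In particular, $b'$ beats no set that contains $b$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first part for $b,b'\in Q_1$. The assumptions $\|b\|\le\|b'\|$ and $\tau(b')\le\tau(b)$ say that $b'_1-b_1\ge|b'_2-b_2|$. If $x$ is not strictly to the right of $b$, then
\[
\|x-b'\|-\|x-b\|\ge(b'_1-b_1)-|b'_2-b_2|\ge0,
\]
contrary to $b'\succ_x b$. The last statement holds because each side of an axis has $n/2$ voters.
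\end{proof}

\begin{proposition}[\cite{LVS}]
There is a winning set of at most four candidates.
\end{proposition}

\begin{proof}
Take the nearest candidate in each quadrant that has one, and apply Lemma~\ref{lem:same}.
\end{proof}

\section{Three Candidates Suffice}\label{sec:three}

We now prove Theorem~\ref{thm:three}. Let $a$ be the nearest candidate and let $r:=\|a\|$. After reflecting in the axes, we may assume that $a\in Q_3$. Let $B$ be the set of candidates that beat $\{a\}$, and let $B_i:=B\cap Q_i$. By Lemma~\ref{lem:same}, $B_3$ is empty. All of the sets that we consider contain $a$, so only members of $B$ can beat them.

If one of $B_1,B_2,B_4$ is empty, then $a$ and the nearest members of the nonempty ones form a winning set of size at most three. We therefore assume that all three are nonempty. The plan is to choose $c\in B_1$, $d\in B_2$, and $e\in B_4$ so that one of $\{a,c,d\}$, $\{a,c,e\}$, and $\{a,d,e\}$ is winning.

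\subsection{The Challengers of the Nearest Candidate}

For $i\in\{2,4\}$, let $H_i$ be the set of voters in $X_3$ who prefer some member of $B_i$ to $a$.

\begin{lemma}\label{lem:B}
The following hold.
\begin{enumerate}
\item Let $b\in B$. No voter in the quadrant opposite to $b$ prefers $b$ to $a$. Each of the two adjacent quadrants contains a voter who does.
\item Every $b\in B$ has $|\tau(b)|<r$.
\item The sets $H_2$ and $H_4$ are disjoint, and $\tau(d)<\tau(a)<\tau(e)$ for all $d\in B_2$ and $e\in B_4$.
\item Let $b,b'\in B$, and let $x$ be a voter in the quadrant of $b$ with $b'\succ_x b$. If one of $b,b'$ is in $Q_1$ and the other is in $Q_2$, then $x_1<b_1$. If one is in $Q_1$ and the other is in $Q_4$, then $x_2<b_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the opposite quadrant, $u_x(b)=-\|b\|\le-r\le u_x(a)$. The quadrant of $b$ and one adjacent quadrant hold only $n/2$ voters, so $b$ has supporters in both adjacent quadrants.

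(2) A supporter in one adjacent quadrant has $-r<u_x(b)\le\tau(b)$. A supporter in the other has $-r<u_x(b)\le-\tau(b)$.

(3) Suppose that $x\in X_3$ prefers $d\in B_2$ to $a$. Then $h_d(x_1)>u_x(a)\ge h_a(x_1)$. If $x_1\le a_1$, then $h_a(x_1)=2x_1-r\ge h_d(x_1)$, which is impossible. So $x_1>a_1$, and
\[
-\tau(d)\ge h_d(x_1)>h_a(x_1)=-\tau(a).
\]
By (1), every $d\in B_2$ has such a voter, so $\tau(d)<\tau(a)$. By the diagonal reflection, $\tau(e)>\tau(a)$ for $e\in B_4$, and every $x\in H_4$ has $x_2>a_2$. A voter in $H_2\cap H_4$ would therefore have $u_x(a)=r$. But $u_x(d)\le-\tau(d)<r$ for every $d\in B_2$, a contradiction.

(4) In the first case, suppose that $x_1\ge b_1$. By (2),
\[
u_x(b)=\min\bigl(2x_2-\tau(b),\,\|b\|\bigr)>\min\bigl(2x_2-\|b'\|,\,\tau(b')\bigr)=u_x(b'),
\]
a contradiction. The second case is the diagonal reflection of the first.
\end{proof}

Put $t_i:=m-|H_i|$ for $i\in\{2,4\}$. Since $H_2$ and $H_4$ are disjoint subsets of $X_3$,
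\begin{equation}\label{eq:tolls}
t_2+t_4\ge m.
\end{equation}
Suppose that $b\in B_i$, where $i\in\{2,4\}$, beats a set containing $a$, and let $W$ be its set of supporters. Then $W\subseteq X_1\cup X_i\cup H_i$ and $|W|>n/2=m+|X_i|$. Hence
\begin{equation}\label{eq:count}
|W\cap X_1|>t_i+|X_i\setminus W|.
\end{equation}
Thus the challengers from $Q_2$ and from $Q_4$ compete for the voters in $X_1$.

\subsection{Defending the First Quadrant}

Let $c$ be the nearest member of $B_1$. Applying the diagonal reflection if necessary, we assume that $\tau(c)\le\tau(a)$. Let
\[
N:=\{x\in X_1: x_1<c_1\text{ and }x_2<c_2\}.
\]
For $b\in B_i$ with $i\in\{2,4\}$, let
\[
P(b):=\{x\in X_1: b\succ_x c\},\qquad K(b):=\{x\in X_i: c\succ_x b\}.
\]
These are the voters that $b$ takes from $c$ in the quadrant of $c$, and those that it loses to $c$ in its own quadrant. The next lemma tells us when $c$ can be left out.

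\begin{lemma}\label{lem:protect}
Let $d\in B_2$ and $e\in B_4$, and put $Y:=\bigl(P(d)\cup P(e)\bigr)\cap N$. If $|Y|\ge|K(d)|+|K(e)|$, then no member of $B_1$ beats $\{a,d,e\}$.
\end{lemma}

\begin{proof}
Let $c'\in B_1$, and suppose first that $\tau(c')\le\tau(c)$. By Lemma~\ref{lem:same}, no voter in $X_2\cup N$ prefers $c'$ to $c$. So the supporters of $c'$ avoid $Y$, and those in $X_2$ belong to $K(d)$. By Lemma~\ref{lem:B}(1) there are none in $X_3$. Their number is at most
\[
(m-|Y|)+|K(d)|+|X_4|\le m+|X_4|=n/2.
\]
If $\tau(c')\ge\tau(c)$, exchange $X_2$ with $X_4$ and $d$ with $e$ in this argument.
\end{proof}

\begin{definition}[Strong Candidate]
For $i\in\{2,4\}$, a candidate $b\in B_i$ is \emph{strong} if $|P(b)|>t_i+|K(b)|$.
\end{definition}

By \eqref{eq:count}, every member of $B_2\cup B_4$ that beats $\{a,c\}$ is strong. If $B_2$ has no strong member, then $a$, $c$, and the nearest member of $B_4$ form a winning set. The same holds with $B_2$ and $B_4$ exchanged. So we assume from now on that both have strong members.

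\begin{lemma}\label{lem:strong}
\leavevmode
\begin{enumerate}
\item Every $e\in B_4$ has $P(e)\subseteq N$.
\item Every strong candidate is nearer than $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in P(e)$. Lemma~\ref{lem:B}(4) gives $x_2<c_2$. If $x_1\ge c_1$, then by Lemma~\ref{lem:B}(3),
\[
u_x(c)\ge-\tau(c)\ge-\tau(a)>-\tau(e)\ge u_x(e),
\]
a contradiction.

(2) Let $d\in B_2$ and $e\in B_4$ be strong. By \eqref{eq:tolls}, there is a voter $x\in P(d)\cap P(e)$. By (1) we have $x\in N$, so $u_x(c)=2x_1+2x_2-\|c\|$. This is smaller than both $u_x(d)\le2x_2-\|d\|$ and $u_x(e)\le2x_1-\|e\|$. Hence $\|d\|<\|c\|$ and $\|e\|<\|c\|$.
\end{proof}

\subsection{Walking Outward}

By \eqref{eq:tolls} and Lemma~\ref{lem:strong}(1), strong candidates $d$ and $e$ satisfy the hypothesis of Lemma~\ref{lem:protect}. They may, however, lose to nearer candidates in their own quadrants. We therefore start at the nearest member of $B_i$ and walk toward a strong one, stopping before the quadrant is lost. Either we arrive, or we obtain a large set of voters who prefer our stopping point to every strong member of $B_i$.

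\begin{lemma}\label{lem:walk}
Let $i\in\{2,4\}$, and let $T$ be a set of candidates containing $a$. There is a $b\in B_i$ such that no member of $B_i$ beats $T\cup\{b\}$, and such that if $b$ is not strong, then:
\begin{enumerate}
\item $b$ is nearer than every strong member of $B_i$;
\item there are $f\in B_i$ and $F\subseteq X_1$ with $|F|>t_i+|K(b)|$ such that every voter in $F$ prefers $f$ to every member of $T$, and prefers $b$ to every strong member of $B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $i=2$. The proof uses only Lemmas~\ref{lem:same}, \ref{lem:B}, and \ref{lem:strong}(2) and inequality \eqref{eq:count}. These statements are invariant under the diagonal reflection, so the case $i=4$ follows in the same way.

\emph{The chain.} Call a member of $B_2$ a \emph{record} if its tilt exceeds that of every nearer member of $B_2$. List the records as $b^1,b^2,\dots$ in order of increasing norm, and hence of increasing tilt. For $g\in B_2$, let $\bar g$ be the last record of norm at most $\|g\|$. Then $\tau(\bar g)\ge\tau(g)$, so $v_{\bar g}\ge v_g$ pointwise.

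We claim that if $g$ is strong, then so is $\bar g$. The inequality $v_{\bar g}\ge v_g$ gives $P(\bar g)\supseteq P(g)$. If $x\in K(\bar g)$, then $x_1<\bar g_1$ by Lemma~\ref{lem:B}(4), so
\[
u_x(g)\le 2x_1+v_g(x_2)\le 2x_1+v_{\bar g}(x_2)=u_x(\bar g)<u_x(c).
\]
Thus $K(\bar g)\subseteq K(g)$, and the claim follows. Let $b^s$ be the first strong record. By the claim and Lemma~\ref{lem:strong}(2),
\begin{equation}\label{eq:first}
\|b^s\|\le\|g\|<\|c\|\qquad\text{for every strong }g\in B_2.
\end{equation}

\emph{The stopping point.} Let $j$ be the least index such that either $j=s$ or some member of $B_2$ beats $T\cup\{b^{j+1}\}$. Put $b:=b^j$. No member of $B_2$ beats $T\cup\{b\}$: for $j=1$ this is Lemma~\ref{lem:same}, and for $j>1$ it follows from the minimality of $j$. If $j=s$, then $b$ is strong and we are done.

Otherwise, part 1 follows from \eqref{eq:first}. Write $b^+:=b^{j+1}$. Let $f\in B_2$ beat $T\cup\{b^+\}$, let $W$ be its set of supporters, and put $F:=W\cap X_1$. Every voter in $F$ prefers $f$ to every member of $T$. By Lemma~\ref{lem:same}, $f$ is nearer than $b^+$, so
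\[
\tau(f)\le\tau(\bar f)\le\tau(b)<\tau(b^+).
\]

\emph{The voters in $F$ prefer $b$ to the strong candidates.} Let $x\in F$. Then
\[
v_{b^+}(x_2)<v_f(x_2)\le\tau(b)<\tau(b^+).
\]
So the minimum defining $v_{b^+}(x_2)$ is attained by its first term, and $2x_2-\|b^+\|<\tau(b)$. Also $2x_2-\|b^+\|<2x_2-\|b\|$. By \eqref{eq:first}, every strong $g\in B_2$ therefore has
\[
u_x(g)\le2x_2-\|g\|\le2x_2-\|b^+\|<v_b(x_2)=u_x(b).
\]

\emph{The set $F$ is large.} By \eqref{eq:count}, it suffices to show that $K(b)$ is disjoint from $W$. Let $x\in K(b)$. By Lemma~\ref{lem:B}(4) we have $x_1<b_1$, so
\begin{equation}\label{eq:K}
2x_2-\|c\|\ge u_x(c)>u_x(b)=2x_1+v_b(x_2).
\end{equation}
Since $\|b\|<\|c\|$, this rules out $v_b(x_2)=2x_2-\|b\|$. Hence $v_b(x_2)=\tau(b)$, and
\[
u_x(f)\le 2x_1+\tau(f)\le2x_1+\tau(b)<u_x(c).
\]
If $x_1\ge b^+_1$, then Lemma~\ref{lem:B}(4) gives $b^+\succ_x c$, and so $b^+\succ_x f$. If $x_1<b^+_1$, then \eqref{eq:first} and \eqref{eq:K} give $2x_2-\|b^+\|>2x_2-\|c\|>\tau(b)$. Therefore $v_{b^+}(x_2)>\tau(b)$, and
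\[
u_x(b^+)=2x_1+v_{b^+}(x_2)>2x_1+\tau(b)\ge u_x(f).
\]
In both cases $x\notin W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

\begin{proof}
Apply Lemma~\ref{lem:walk} with $i=2$ and $T=\{a\}$ to obtain $d\in B_2$. Then apply it with $i=4$ and $T=\{a,d\}$ to obtain $e\in B_4$. No member of $B_2\cup B_4$ beats $\{a,d,e\}$. Put
\[
Y:=\bigl(P(d)\cup P(e)\bigr)\cap N,\qquad \kappa:=|K(d)|+|K(e)|.
\]
By Lemma~\ref{lem:protect}, the set $\{a,d,e\}$ is winning if $|Y|\ge\kappa$. Note that $P(e)\subseteq Y$ by Lemma~\ref{lem:strong}(1).

Let $F:=P(d)$ if $d$ is strong, and otherwise let $F$ be the set given by Lemma~\ref{lem:walk}. Define $G$ from $e$ in the same way. In all cases,
\begin{equation}\label{eq:FG}
|F|+|G|>t_2+t_4+\kappa\ge m+\kappa,
\end{equation}
so $|F\cap G|>\kappa$.

If $e$ is strong, then $G=P(e)\subseteq Y$, and we are done. Assume that $e$ is not strong. Then there is a $g\in B_4$ that every voter in $G$ prefers to $d$. So $P(d)\cap G\subseteq P(g)\subseteq N$, which gives
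\begin{equation}\label{eq:PdG}
P(d)\cap G\subseteq Y.
\end{equation}
If $d$ is strong, then \eqref{eq:PdG} says that $F\cap G\subseteq Y$, and again we are done.

It remains to consider the case in which neither $d$ nor $e$ is strong. We may assume that some candidate $d'$ beats $\{a,c,e\}$ and some candidate $e'$ beats $\{a,c,d\}$, since otherwise one of these sets is winning. By Lemma~\ref{lem:same}, $d'\notin B_1$. So $d'\in B_2\cup B_4$, and $d'$ is strong because it beats $\{a,c\}$. Since $e$ is nearer than every strong member of $B_4$, Lemma~\ref{lem:same} excludes $d'\in B_4$. Thus $d'$ is a strong member of $B_2$. Likewise, $e'$ is a strong member of $B_4$.

Let $D$ be the set of voters in $X_1$ who support $d'$ against $\{a,c,e\}$, and let $E$ be the set of voters in $X_1$ who support $e'$ against $\{a,c,d\}$. By \eqref{eq:tolls}, \eqref{eq:count}, and \eqref{eq:FG},
\begin{equation}\label{eq:four}
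|D|+|E|+|F|+|G|>2m+\kappa.
\end{equation}
No voter $x$ lies in all four sets, because such a voter would have
\[
d'\succ_x e\succ_x e'\succ_x d\succ_x d'.
\]
Moreover, a voter $x$ who lies in three of them belongs to $Y$. There are two cases.
\begin{itemize}
\item If $x\in E\cap G$, then $e\succ_x e'\succ_x c$, so $x\in P(e)\subseteq Y$.
\item Otherwise $x$ lies in $D\cap F$ and in one of $E$ and $G$. Then $d\succ_x d'\succ_x c$, so $x\in P(d)$. If $x\in G$, then $x\in Y$ by \eqref{eq:PdG}. If $x\in E$, then $x\in P(e')\subseteq N$, so again $x\in Y$.
\end{itemize}
The left side of \eqref{eq:four} is therefore at most $2m+|Y|$. Hence $|Y|>\kappa$, and $\{a,d,e\}$ is winning.
\end{proof}

\section{Pairs in the Euclidean Plane}\label{sec:pairs}

We now prove Theorem~\ref{thm:pairs}. In this section distances are Euclidean, and the notation of Section~\ref{sec:three} is no longer in force.

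We place three groups of five candidates near a large circle. Three outer voters each care about two of the groups, and favor the candidates that lie farther out. Three inner voters favor the candidates that lie farther in, and rank the groups cyclically. A small outward step can attract two outer voters and one inner voter, while a long inward step can attract all three inner voters. The spacing is chosen so that every pair is exposed to one of these moves or to an intermediate one.

Indices $s$ are taken modulo $3$. Let $\mathbf e_s$ be the unit vector at angle $2\pi s/3$, and let $\mathbf f_s$ be its counterclockwise quarter turn. Put $R:=1000$ and
\[
(\rho_0,\dots,\rho_4):=(0,9,11,18,22),\qquad \sigma_i:=\frac{(-1)^i}{2},\qquad \eta_i:=\frac{\sigma_i}{2\sqrt3}.
\]
The candidates are the points
\[
p_{s,i}:=(R+\rho_i)\,\mathbf e_s+\eta_i\,\mathbf f_s\qquad(0\le s\le2,\ 0\le i\le4).
\]
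We abbreviate $p_{0,i},p_{1,i},p_{2,i}$ as $A_i,B_i,C_i$. The inner and outer voters are
\[
I_s:=\tfrac23\,(25\,\mathbf e_s+15\,\mathbf e_{s+1}),\qquad O_s:=-4R\,\mathbf e_{s+2}.
\]

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccc|ccccc|ccccc}
 & $A_0$&$A_1$&$A_2$&$A_3$&$A_4$ & $B_0$&$B_1$&$B_2$&$B_3$&$B_4$ & $C_0$&$C_1$&$C_2$&$C_3$&$C_4$\\ \hline
$I_0$ & 0&9&11&18&22 & 10&19&21&28&32 & 25&34&36&43&47\\
$I_1$ & 25&34&36&43&47 & 0&9&11&18&22 & 10&19&21&28&32\\
$I_2$ & 10&19&21&28&32 & 25&34&36&43&47 & 0&9&11&18&22\\ \hline
$O_0$ & 22&14&11&5&0 & 23&13&12&4&1 & \multicolumn{5}{c}{$\infty$}\\
$O_1$ & \multicolumn{5}{c|}{$\infty$} & 22&14&11&5&0 & 23&13&12&4&1\\
$O_2$ & 23&13&12&4&1 & \multicolumn{5}{c|}{$\infty$} & 22&14&11&5&0
\end{tabular}
\caption{Costs of the candidates to the six voters.}\label{tab:costs}
\end{table}

\begin{lemma}\label{lem:costs}
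Of two candidates with different costs in Table~\ref{tab:costs}, each voter prefers the one of lower cost.
\end{lemma}

\begin{proof}
The inner products of $I_s$ with $\mathbf e_s,\mathbf e_{s+1},\mathbf e_{s+2}$ are $\frac{35}{3}-\pi_k$ for $k=0,1,2$, where $(\pi_0,\pi_1,\pi_2):=(0,10,25)$. Hence
\[
\|p_{s+k,i}-I_s\|_2^2=R^2-\tfrac{70}{3}R+2R\,(\rho_i+\pi_k)+\|z\|_2^2,
\]
where $z:=\rho_i\mathbf e_{s+k}+\eta_i\mathbf f_{s+k}-I_s$. The table lists the integers $\rho_i+\pi_k$. Since $\|I_s\|_2<15$, we have $0\le\|z\|_2^2<38^2<2R$, so the last term cannot reverse a difference in cost.

For the outer voters,
\begin{align*}
\|p_{s,i}-O_s\|_2^2&=13R^2-2R(\rho_i+\sigma_i)+\rho_i^2+\eta_i^2,\\
\|p_{s+1,i}-O_s\|_2^2&=13R^2-2R(\rho_i-\sigma_i)+\rho_i^2+\eta_i^2,\\
\|p_{s+2,i}-O_s\|_2^2&=(5R+\rho_i)^2+\eta_i^2\ge25R^2.
\end{align*}
For the first two groups the table lists the integers $22.5-(\rho_i\pm\sigma_i)$, and $0\le\rho_i^2+\eta_i^2<2R$. The third group is farther away than both.
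\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The election is invariant under rotation by $2\pi/3$. So it suffices to consider pairs within the first group and pairs $\{A_i,B_j\}$. The following list gives a challenger and three supporters for each such pair. Every line can be read off Table~\ref{tab:costs}, by Lemma~\ref{lem:costs}.
\begin{center}
\begin{tabular}{ll|c|c}
Pair & & Challenger & Supporters\\ \hline
$\{A_i,A_j\}$ & all $i,j$ & $C_0$ & $I_1,I_2,O_1$\\
$\{A_i,B_j\}$ & $i=0$, $j\le1$ & $C_1$ & $I_2,O_1,O_2$\\
 & $i=0$, $j\ge2$ & $C_0$ & $I_1,I_2,O_2$\\
 & $i\in\{1,2\}$, $j\le3$ & $C_3$ & $I_2,O_1,O_2$\\
 & $i\in\{1,2\}$, $j=4$ & $C_2$ & $I_1,I_2,O_2$\\
 & $i\ge3$, $j=0$ & $C_4$ & $I_2,O_1,O_2$\\
 & $i\ge3$, $j\ge1$ & $B_0$ & $I_0,I_1,I_2$
\end{tabular}
\end{center}
Thus no set of at most two candidates is strictly winning.

The set $\{A_0,B_0,C_0\}$ contains the favorite of every inner voter. For each challenger, one outer voter ranks the challenger's group last and so does not support it. Every challenger therefore has at most two supporters, and this set is strictly winning.
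\end{proof}

\section{Discussion}

Together with \cite{Nets}, Theorem~\ref{thm:three} shows that three seats suffice under each of the norms $\ell_1$, $\ell_2$, and $\ell_\infty$. Our argument depends on the special form of the utilities in Fact~\ref{fact:u}, and the Euclidean argument depends on convexity. It would be interesting to have one proof that covers every norm.

For an odd electorate, the sets of Theorem~\ref{thm:three} are strictly winning. For an even electorate, one can set a voter aside, choose a winning triple for the others, and add the favorite of the remaining voter. This gives a strictly winning set of size at most four. The same step applies to the Euclidean triples of \cite{Nets}. By Theorem~\ref{thm:pairs}, the largest Condorcet dimension in the Euclidean plane is therefore three or four. We do not know whether ties can force the fourth seat.

Finally, Theorem~\ref{thm:pairs} shows that a positive answer to the Euclidean case of our open question would have no room to spare, since no pair can be guaranteed an opposition below one half. In the other direction, the two-point weak nets of Mustafa and Ray \cite{MR}, combined with the reduction of \cite{AH}, give a pair whose opposition is at most $4/7$. The best guarantee for two seats thus lies between $1/2$ and $4/7$.

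\appendix

\section{Supporting Lemma}

\begin{lemma}[Reduction to normal form]\label{lem:normal}
If every $\ell_1$ election in normal form has a winning set of size at most three, then so does every $\ell_1$ election.
\end{lemma}

\begin{proof}
Replace each voter by two copies. This does not change the winning sets, and it makes the number of voters even. There are finitely many strict preferences, so all of them survive any sufficiently small movement of the voters and candidates.

Move the voters slightly so that their first coordinates are distinct and their second coordinates are distinct. Translate the plane so that each axis passes strictly between the two middle voters in the corresponding coordinate. Then move the candidates slightly, one at a time. Each must avoid the two axes, and the finitely many $\ell_1$ circles that are centered at the origin or at a voter and pass through an earlier candidate. These sets have area zero, so this is possible. The resulting election is in normal form.

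Every supporter of a challenger before the movement is still a supporter after it. A set that is winning in the new election is therefore winning in the original one.
\end{proof}

\end{document}
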